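\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}_0}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\five}{{}^5\Psi}

\title{Forbidden minors for graphs with no obstruction to parametric Feynman integration in any edge order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the graph obtained from the octahedron by one $\Delta-Y$ exchange. We prove that a connected graph has no $K_5$, $K_{3,3}$, cube, octahedron or $H$ minor if and only if all of its five-invariants are products of multilinear polynomials. We then show that the same graphs are exactly those which are denominator reducible in every edge order, and exactly those whose Landau varieties are linear in every edge order. Thus if no order is obstructed at the fifth step of parametric integration, then no order is obstructed at any step.
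\end{abstract}

\tableofcontents

\section{Introduction}

A long list of forbidden minors may reflect a complicated property, or merely the test used to detect a simple one. In this paper we show that the first obstruction to parametric Feynman integration is a case of the second kind. It has five forbidden minors, and excluding them also removes every later obstruction.

Brown \cite{Br} computes Feynman periods by integrating out the edge variables of a graph one at a time. His method needs the singularities of each partial integral, which lie on its \emph{Landau variety}, to be linear in the next variable. If this holds throughout, the graph is \emph{linearly reducible} for the chosen edge order. Following only the denominators gives the related notion of \emph{denominator reducibility}. The first polynomial which can violate either condition is the fifth denominator, called the \emph{five-invariant}. Precise definitions are given in Sections \ref{sec dodgson} and \ref{sec landau}.

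Let $C$ be the cube, $O$ the octahedron, and $H$ the result of one $\Delta-Y$ exchange on $O$, and put $\FF=\{K_5,K_{3,3},C,O,H\}$. Black, Crump, DeVos and Yeats \cite{BCDY}, building on Crump's thesis \cite{Cr}, studied \emph{splitting}, a combinatorial condition which is sufficient for five-invariants to factor. They proved that the forbidden minors for splitting are the members of $\FF$ together with the graphs encoded by 34 further enhanced graphs. This leaves open when the five-invariants actually factor, and what happens after the fifth step. We answer both questions. Call a polynomial \emph{multilinear} if it has degree at most one in each variable.

\begin{theorem}\label{main}
For a connected graph $G$ the following are equivalent.
\begin{enumerate}
\item $G$ has no minor in $\FF$.
\item Every five-invariant of $G$ is a product of multilinear polynomials.
\item $G$ is denominator reducible for every ordering of its edges.
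\item $G$ is linearly reducible for every ordering of its edges.
\end{enumerate}
\end{theorem}

By minimality, the graphs in the 34 further families of \cite{BCDY} have no minor in $\FF$. So none of them is obstructed, at any step or in any order. For 3-connected graphs we can also name the polynomials which occur.

\begin{theorem}\label{main3}
Let $G$ be a simple 3-connected graph with no minor in $\FF$. In every edge ordering, every denominator is a product of two Dodgson polynomials, up to sign. For every $S\subsetneq E(G)$, the Landau variety $L_S(G)$ lies in the union of the zero sets of the nonzero Dodgson polynomials $\Psi^{I,J}_K$ with $I\cup J\cup K=S$.
\end{theorem}

The closest earlier result on the later steps is Brown's theorem \cite[Theorem 1]{Br}, which gives this description of the Landau varieties along an ordering of width at most 3; see also Panzer \cite{Pa}. Here the \emph{width} of an ordering is the largest number of vertices shared by an initial segment of edges and its complement, and the width of a graph is the least width of an ordering. Theorem \ref{main3} places no condition on the ordering. The link with $\FF$ is the following structure theorem, on which we rely.

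\begin{theorem}[{\cite[Theorem 1]{BCDY}}]\label{structure}
A simple 3-connected graph has no minor in $\FF$ exactly when its width is at most $3$.
\end{theorem}

Several versions of linear reducibility are in use. We define the Landau variety topologically, as the locus where the space on which the integrand lives fails to form a fibre bundle, and we prove that the partial integrals continue analytically outside it. The Whitney stratifications of \cite{Br} and the polynomial reduction algorithms studied in \cite{MY} give upper bounds for this locus. We do not claim that those bounds are always linear as well. Nor do we address which graphs have \emph{some} good ordering.

Sections \ref{sec dodgson} and \ref{sec landau} set up the algebra and the geometry. Section \ref{sec three} proves Theorem \ref{main3}; its main point is that a certain Euler characteristic is a matroid invariant. Section \ref{sec sums} deals with small separations, Section \ref{sec excluded} with the graphs in $\FF$, and Section \ref{sec full} completes the proof.

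\section{Dodgson polynomials and denominators}\label{sec dodgson}

Graphs are connected and may have loops and parallel edges. We call a graph \emph{2-connected} if it has at least two edges and any two edges lie on a common cycle. A \emph{separation} is a partition of the edge set $E$ into two parts, and its \emph{order} is the number of vertices meeting both.

The Kirchhoff polynomial is $\Psi=\Psi_G=\sum_T\prod_{e\notin T}x_e$, summed over spanning trees. Orient $G$, let $\xi$ be its edge--vertex incidence matrix with one column omitted, and put
\[
M_G=\begin{pmatrix}\operatorname{diag}(x_e)&\xi\\ \xi^{T}&0\end{pmatrix},
\qquad\text{so that}\qquad \det M_G=(-1)^{|V|-1}\Psi .
\]
Let $I,J,K\subseteq E$ with $|I|=|J|$ and $K\cap(I\cup J)=\emptyset$. The \emph{Dodgson polynomial} $\Psi^{I,J}_K$, defined up to sign, is the determinant left after deleting the rows $I$ and the columns $J$ and setting $x_e=0$ for $e\in K$. It is homogeneous and multilinear, and $\Psi^{I,J}_K=\pm\Psi^{J,I}_K$. For $f\notin I\cup J\cup K$, its coefficient of $x_f$ is the corresponding polynomial of $G\setminus f$ if $f$ is not a bridge, and its constant term in $x_f$ is that of $G/f$ if $f$ is not a loop. These facts are in \cite[Section 2]{Br}.

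We will mostly think of these determinants electrically. Let $\Lambda$ be the $|E|$-dimensional space of pairs $(j,t)\in\CC^E\times\CC^E$ in which $j$ is a circulation and $t$ is the vector of differences of a vertex potential. Reading off the kernel of the submatrix shows that $\Psi^{I,J}_K$ vanishes at a point if and only if some nonzero $(j,t)\in\Lambda$ satisfies
\begin{equation}\label{dictionary}
j_e=0\ \ (e\in J),\qquad t_e=0\ \ (e\in (J\cup K)\setminus I),\qquad t_e=x_ej_e\ \ (e\notin I\cup J\cup K).
\end{equation}
Circulations are orthogonal to potential differences, so any two elements of $\Lambda$ satisfy
\begin{equation}\label{reciprocity}
\sum_{e\in E}(j_et'_e-t_ej'_e)=0 .
\end{equation}
The next lemma is well known; compare \cite[Section 4.3]{BCDY}.

\begin{lemma}\label{vanish}
If $(E_1,E_2)$ is a separation of order at most $2$, with $a,b\in E_1$ and $c,d\in E_2$ distinct, then $\Psi^{ab,cd}=0$.
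\end{lemma}

\begin{proof}
Let $E_1$ meet $n$ vertices. The circulations supported on $E_1$ have dimension at least $|E_1|-n+1$, and the potential differences supported on $E_1$ have dimension at least $n-2$. Hence some nonzero element of $\Lambda$ supported on $E_1$ satisfies the $|E_1|-2$ equations $t_e=x_ej_e$ for $e\in E_1\setminus\{a,b\}$. Now apply \eqref{dictionary}.
\end{proof}

For $P=P^1x_e+P_0$ and $Q=Q^1x_e+Q_0$ write $[P,Q]_e=P^1Q_0-P_0Q^1$. The \emph{five-invariant} of five distinct edges is
\[
\five(a,b,c,d,e)=\pm[\Psi^{ab,cd},\Psi^{ac,bd}]_e .
\]
Up to sign it does not depend on their order \cite[Lemma 87]{Br}. The five edges \emph{split} if one of the thirty polynomials $\Psi^{ab,cd}_e$, $\Psi^{abe,cde}$ obtained from all labellings is zero. In that case the five-invariant is a product of two Dodgson polynomials, up to sign.

\begin{definition}[\cite{Br,BS}]
Given an ordering $e_1,\dots,e_m$ of $E$, let $D_5=\five(e_1,\dots,e_5)$. If $D_n=PQ$, where $P,Q$ have rational coefficients and degree at most one in $x_{e_{n+1}}$, let $D_{n+1}=\pm[P,Q]_{e_{n+1}}$. The graph is \emph{denominator reducible} for this ordering if $D_n$ is defined for all $5\le n\le m$.
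\end{definition}

Equivalently, by Gauss's lemma, the discriminant of $D_n$ as a quadratic in $x_{e_{n+1}}$ must be the square of a polynomial, and this polynomial is $D_{n+1}$. In particular every $D_n$ has degree at most two in each variable. Once a denominator is zero, so are all later ones.

\section{Landau varieties}\label{sec landau}

Fix a set $S\subseteq E$ of edges to be integrated. Write $x$ for the variables indexed by $S$ and $y$ for the others, and let $y$ range over the torus $\TT=(\CC^*)^{E\setminus S}\subseteq\overline\TT=(\PP^1)^{E\setminus S}$. Put
\[
U_y=\{x\in(\CC^*)^S:\Psi(x,y)\ne0\}.
\]
Let $\overline U_y$ be the complement in $(\PP^1)^S$ of the zero set of $\Psi(\cdot,y)$, regarded as a form of degree one in each variable. Its \emph{faces} are the subsets $x_e=0$ and $x_e=\infty$.

\begin{definition}
The \emph{Landau variety} $L_S(G)$ is the set of points of $\TT$ near which the family $\overline U_y$ has no topological trivialization preserving the faces. The graph is \emph{linearly reducible} for the ordering $e_1,\dots,e_m$ if, for each $0\le i<m$, the set $L_{\{e_1,\dots,e_i\}}(G)$ lies in the zero set of a product of nonzero polynomials of degree at most one in $x_{e_{i+1}}$.
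\end{definition}

We study $L_S(G)$ through an inequality. For $e\in E$ put
\[
u_e=\frac{x_e}{\Psi}\frac{\partial\Psi}{\partial x_e},\qquad\text{and let}\qquad \|u\|_S=1+\sum_{e\in S}|u_e| .
\]
Call $y_0\in\overline\TT$ \emph{tame} for $(G,S)$ if $u_f/\|u\|_S$ is bounded for every $f\notin S$, as $y\in\TT$ ranges over some neighbourhood of $y_0$ and $x$ ranges over $U_y$. Integrating a vector field under such an inequality is a standard device in the study of bifurcation sets; see for instance \cite{Par}.

\begin{lemma}\label{flow}
No tame point of $\TT$ belongs to $L_S(G)$. Moreover, an absolutely convergent partial integral
\[
\int_{(0,\infty)^S}\Psi(x,y)^{-\nu_0}\prod_{e\in S}x_e^{\nu_e}\frac{dx_e}{x_e}
\]
continues analytically along every path of tame points of $\TT$ which starts at a positive real point.
\end{lemma}

\begin{proof}
Lift the motion $\dot y_f=\zeta_fy_f$ by
\[
\dot x_e=-\frac{g\,\overline{u_e}}{1+\sum_{d\in S}|u_d|^2}\,x_e\quad(e\in S),\qquad\text{where } g=\sum_{f\notin S}\zeta_fu_f .
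\]
All the functions $u_e$, $e\in E$, are regular on the total space of the family $\overline U_y$. So this is a smooth vector field there, and it is tangent to the faces. Over a compact set of tame points, $\dot x_e/x_e$ and $\dot\Psi/\Psi=g/(1+\sum_{d\in S}|u_d|^2)$ are bounded. Therefore the continuous function $|\Psi|^2\prod_{e\in S}(1+|x_e|^2)^{-1}$ on $(\PP^1)^S\times\TT$, which vanishes exactly off the total space, cannot tend to zero in finite time. Thus the flow exists along every path of tame points, and flowing along the rays of a small ball gives a trivialization.

For the second statement, let $\gamma_\tau$ be the image of $(0,\infty)^S$ under the flow along the path $y(\tau)$. Let $\mu$ be the sum of the absolute values of the monomials of $\Psi$. Initially $\mu=|\Psi|$, and the logarithms of $\Psi$ and of the variables move by bounded amounts, so $\mu/|\Psi|$ is bounded on $\gamma_\tau$. Where this ratio is bounded, so are all $u_e$ and their derivatives in the coordinates $\log x_d$. Hence the flow has bounded derivative in these coordinates, and the integrand on $\gamma_\tau$ is dominated by a multiple of the original one. This remains true, uniformly, when $y(\tau)$ is replaced by a nearby point. The integral over $\gamma_\tau$ is therefore a holomorphic germ at $y(\tau)$. The germs for nearby $\tau$ agree by Stokes' theorem, since integrability makes the boundary terms tend to zero along a suitable exhaustion.
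\end{proof}

For the converse we use the following theorem, in which $\chi$ is the Euler characteristic.

\begin{theorem}[{Huh \cite[Theorem 1]{Huh}}]\label{huh}
Let $U$ be a smooth irreducible closed subvariety of an algebraic torus. A monomial with sufficiently general exponents has exactly $(-1)^{\dim U}\chi(U)$ critical points on $U$, and they are nondegenerate.
\end{theorem}

The locus where $\chi(U_y)$ differs from its generic value is the \emph{Euler discriminant} \cite{Es,FMT}. Matsubara-Heo \cite{MH} proved that it is a hypersurface and that it is the singular locus of the associated Euler integrals. We need its relation to tameness, including at the boundary of $\TT$, and so we give a direct argument.

\begin{prop}\label{landau}
Let $G$ be 2-connected and $S\ne E$. Then $L_S(G)$ is a hypersurface in $\TT$, possibly empty, whose components have homogeneous equations. For $y\in\TT$ the following are equivalent: $y\notin L_S(G)$; $y$ is tame; $\chi(U_y)$ takes its generic value. Furthermore, every point of $\overline\TT$ outside the closure of $L_S(G)$ is tame.
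\end{prop}

\begin{proof}
Consider the map
\[
\Phi:\{(x,y):x\in U_y\}\times\CC^*\longrightarrow B=\CC^S\times\CC\times\overline\TT,\qquad (x,y,\sigma)\longmapsto(\lambda,\sigma,y),
\]
where $\lambda_e=\sigma u_e$. At a positive real point, $(x_d\,\partial u_e/\partial x_d)_{d,e\in S}$ is the covariance matrix of the indicators of the events $e\notin T$, for a random spanning tree $T$ of full support. Any two edges lie on a cycle, so some two spanning trees differ by exchanging them. A linear combination of indicators which is constant on spanning trees therefore has the same coefficient on every edge of $G$. As $S\ne E$, the covariance matrix is nonsingular. So $\Phi$ is dominant, of some finite degree $N\ge1$.

For $f\notin S$ put $\eta_f=\sigma u_f$, and let $z^N+c_1z^{N-1}+\dots+c_N$ be its characteristic polynomial over the function field of $B$. Up to sign, the $c_i$ are the elementary symmetric functions of the values of $\eta_f$ on a general fibre of $\Phi$. Each $c_i$ is homogeneous of degree $i$ in $(\lambda,\sigma)$.

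\smallskip
\noindent\emph{Claim.} Every prime divisor $\Gamma\subset B$ along which some $c_i$ has a pole is the preimage of the closure of a hypersurface in $\TT$.

\smallskip
Normalize $B$ in the function field of the source of $\Phi$. Then $\eta_f$ has a pole along some prime divisor $\Gamma'$ lying over $\Gamma$. We have
\[
\sum_{h\notin S}\eta_h\,d\log y_h=\sigma\,d\log\Psi-\sum_{e\in S}\lambda_e\,d\log x_e ,
\]
and the right side is a section of $\Omega^1(\log\Gamma')$ at the generic point of $\Gamma'$. If $\Gamma$ dominates $\overline\TT$, the forms $d\log y_h$ restrict to independent forms on $\Gamma'$. If $\Gamma$ is given by $y_k=0$ or $y_k=\infty$, then $d\log y_k$ has nonzero residue and the others restrict to independent forms. In either case the $d\log y_h$ are part of a basis of $\Omega^1(\log\Gamma')$ at the generic point, so $\eta_f$ has no pole. This proves the claim.

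\smallskip
Let $\Delta\subset\TT$ be the union of the hypersurfaces arising in this way, over all $f$ and $i$. Away from the closure of $\Delta$, each $c_i$ is a homogeneous polynomial of degree $i$ in $(\lambda,\sigma)$ with coefficients regular in $y$. Setting $\sigma=1$ and bounding the roots of the characteristic polynomial shows that every point of $\overline\TT$ outside this closure is tame. A tame point of $\TT$ is not in $L_S(G)$ by Lemma \ref{flow}, and at a point outside $L_S(G)$ the function $\chi(U_y)$ is locally constant, hence generic.

To close the cycle of implications, suppose that $\chi(U_{y_0})$ is generic. Embed $U_y$ in a torus by $(x,\Psi)$. The fibre of $\Phi$ over $(\lambda,\sigma,y)$ is the set of critical points of $\Psi^\sigma\prod x_e^{-\lambda_e}$ on $U_y$. Theorem \ref{huh}, applied to a general $y$, gives $(-1)^{|S|}\chi(U_{y_0})=N$. Applied to $y_0$, it gives $(\lambda_0,\sigma_0)$ with $\sigma_0\ne0$ for which there are $N$ nondegenerate critical points. These extend to $N$ distinct holomorphic sections of $\Phi$ near $(\lambda_0,\sigma_0,y_0)$, which exhaust the general fibre. So all $c_i$ are holomorphic near that point, and $y_0\notin\Delta$.

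Thus $\Delta=L_S(G)$. This set is invariant under scaling because $\Psi$ is homogeneous.
\end{proof}

\section{3-connected graphs with no $\FF$ minor}\label{sec three}

Throughout this section $G$ is simple and 3-connected with no minor in $\FF$. Use Theorem \ref{structure} to fix an ordering $e_1<\dots<e_m$ of width 3. This is only a reference ordering, and need not be the order of integration.

For $2\le k\le m-2$ let $W_k$ be the set of vertices meeting both $\{e_1,\dots,e_k\}$ and its complement. Then $|W_k|=3$, since $G$ has no separation of order at most 2 with at least two edges on each side. Put $W_0=W_1=W_2$ and $W_m=W_{m-1}=W_{m-2}$. As every vertex has degree at least 3, each edge $e_k$ is of one of two kinds. Either $W_{k-1}=W_k$ contains both of its ends, and we call it a \emph{chord}, or it joins the vertex of $W_{k-1}\setminus W_k$ to the vertex of $W_k\setminus W_{k-1}$, and we call it a \emph{step}. This dichotomy is also the reason that $G$ splits \cite[Section 3]{BCDY}.

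\subsection{Denominators}

Suppose that $a,b$ precede an edge $e$ and $c,d$ follow it. Applying Lemma \ref{vanish} to $G/e$ or $G\setminus e$ shows that
\begin{equation}\label{monomial}
\Psi^{ab,cd}\text{ is divisible by $x_e$ if $e$ is a chord, and independent of $x_e$ if $e$ is a step.}
\end{equation}
For a set $S$ of at least four edges, let $a<b$ be the first two, let $c<d$ be the last two, and let $R$ consist of the rest. Define $D_S$ to be the coefficient of $x^R=\prod_{e\in R}x_e$ in $\Psi^{ab,cd}\Psi^{ac,bd}$. By \eqref{monomial} we can write $\Psi^{ab,cd}=x^{R'}A$, where $R'$ is the set of chords in $R$ and $A$ involves no variable from $R$. Hence $D_S=AB$, where $B$ is the coefficient of $x^{R\setminus R'}$ in $\Psi^{ac,bd}$, viewed as a polynomial in the variables from $R$. Both $A$ and $B$ are Dodgson polynomials.

\begin{prop}\label{denominators}
In any ordering of $E$, the denominator after $n\ge5$ steps is defined and equals $\pm D_S$, where $S$ is the set of the first $n$ edges.
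\end{prop}

\begin{proof}
We show that $[A,B]_e=\pm D_{S\cup\{e\}}$ whenever $|S|\ge4$ and $e\notin S$. For $|S|=4$ the left side is the five-invariant, so the proposition follows by induction.

If $b<e<c$, then $A$ is divisible by $x_e$ or independent of it. So $[A,B]_e$ is, up to sign, the coefficient of $x_e$ in $AB$, as required.

Otherwise, by reversing the reference ordering if necessary, we may assume $e<b$. Let $a'<b'$ be the edges $a,e$ in order. By \eqref{monomial}, $\Psi^{a'b',cd}=x^{R'}A'$, where $A'$ involves no variable from $R$ and is divisible by $x_b$ or independent of it. Let $B'$ be the coefficient of $x^{R\setminus R'}$ in $\Psi^{a'c,b'd}$. The symmetry of the five-invariant gives
\[
[\Psi^{ab,cd},\Psi^{ac,bd}]_e=\pm[\Psi^{a'b',cd},\Psi^{a'c,b'd}]_b .
\]
Taking the coefficient of $x^R$ yields $[A,B]_e=\pm[A',B']_b$. Up to sign this is the coefficient of $x_b$ in $A'B'$, which is $D_{S\cup\{e\}}$.
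\end{proof}

\subsection{A bound on nullity}

The next lemma is a relative of van der Holst's result \cite{vdH} that 3-connected partial 3-paths have maximum nullity at most three.

\begin{lemma}\label{nullity}
Fix an edge $e$, and consider the elements of $\Lambda$ satisfying the following conditions:
\begin{itemize}
\item one fixed homogeneous linear equation in $(j_f,t_f)$ for each $f<e$;
\item $t_e=0$ if $e$ is a chord, and $j_e=0$ if $e$ is a step;
\item $t_f=x_fj_f$ for each $f>e$, where $x_f\in\CC^*$.
\end{itemize}
Suppose that for some choice of $(x_f)_{f>e}$ the only solution is zero. Then for every choice, the solutions with $j_e=t_e=0$ form a space of dimension at most one.
\end{lemma}

\begin{proof}
A \emph{partial solution at $k$} consists of currents on $e_1,\dots,e_k$ and a potential on $W_0\cup\dots\cup W_k$, modulo constants. We require the conditions on these $k$ edges, and conservation of current at those of these vertices which are not in $W_k$.

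If $e_{k+1}>e$, then a partial solution at $k$ extends uniquely to one at $k+1$. Indeed, for a chord the potential difference is already known and determines the current. For a step, conservation at the departing vertex determines the current, and this determines the potential of the new vertex. A partial solution at $m$ is a solution if current is conserved at two of the three vertices of $W_m$, since conservation at the third then follows.

Let $\Pi$ be the space of partial solutions at the position of $e$; it does not depend on $(x_f)_{f>e}$. We have shown that the solutions form a subspace of $\Pi$ of codimension at most two. The hypothesis therefore gives $\dim\Pi\le2$. Finally, $\Pi$ has an element with $(j_e,t_e)\ne(0,0)$. For a chord take a unit current on $e$, for a step take a unit potential at the new vertex, and in both cases set everything else to zero. So the condition $j_e=t_e=0$ defines a proper subspace of $\Pi$.
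\end{proof}

\subsection{The Euler characteristic is a matroid invariant}

Fix $S\subsetneq E$, and for $y\in\TT$ put
\[
\Lambda_y=\{(j,t)\in\Lambda: t_f=y_fj_f\text{ for all }f\notin S\}.
\]
Suppose that $\Psi(\cdot,y)$ is not identically zero. By \eqref{dictionary}, for suitable $x$ the $|S|$ equations $t_e=x_ej_e$ cut $\Lambda_y$ down to zero. So $\dim\Lambda_y=|S|$, and the $2|S|$ linear forms $j_e,t_e$ with $e\in S$ represent a matroid $\mathcal N_y$ of rank $|S|$.

Given $|S|$ of these forms, let $J$ be the set of $e\in S$ for which $j_e$ is chosen, let $I$ be the set for which $t_e$ is not chosen, and let $K=S\setminus(I\cup J)$. By \eqref{dictionary}, the chosen forms are a basis exactly when $\Psi^{I,J}_K(y)\ne0$. Thus $\mathcal N_y$ records which Dodgson polynomials with $I\cup J\cup K=S$ vanish at $y$.

\begin{prop}\label{euler}
The number $\chi(U_y)$ is determined by $\mathcal N_y$.
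\end{prop}

\begin{proof}
We eliminate one variable at a time, as in the point counts of \cite{St,BS}. Let $S=\{s_1<\dots<s_n\}$. For a word $w\in\{0,\infty\}^k$, obtain $\Psi_w$ from $\Psi(\cdot,y)$ by taking, for each $i\le k$, the constant term in $x_{s_i}$ if $w_i=0$ and the coefficient of $x_{s_i}$ if $w_i=\infty$. In \eqref{dictionary} these choices correspond to $t_{s_i}=0$ and $j_{s_i}=0$ respectively. Let $U_w\subseteq(\CC^*)^{n-k}$ be the set where $\Psi_w\ne0$. The coefficients of $\Psi_w$ are values of Dodgson polynomials, so $\mathcal N_y$ determines whether $\Psi_w$ is identically zero.

We prove by downward induction on $k$ that $\mathcal N_y$ determines $\chi(U_w)$. This is clear for $k=n$. For $k<n$ put $e=s_{k+1}$ and $S'=\{s_{k+2},\dots,s_n\}$, so that $\Psi_w=\Psi_{w\infty}x_e+\Psi_{w0}$. If $\Psi_{w0}$ or $\Psi_{w\infty}$ is identically zero, then $\chi(U_w)=0$. Assume that neither is, and let $Z\subseteq(\CC^*)^{S'}$ be their common zero set. When $x_e$ is projected away, the fibres of $U_w$ have Euler characteristic $-1$ over $U_{w0}\cap U_{w\infty}$ and $0$ elsewhere. Hence
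\[
\chi(U_w)=\chi\big((\CC^*)^{S'}\big)-\chi(Z)-\chi(U_{w0})-\chi(U_{w\infty}),
\]
and it remains to determine $\chi(Z)$.

Let $X\subseteq\Lambda_y$ be the subspace defined by the $k$ conditions from $w$ together with $j_e=t_e=0$. For $x'\in(\CC^*)^{S'}$ let $X(x')$ consist of the elements of $X$ with $t_f=x'_fj_f$ for all $f\in S'$. Lemma \ref{nullity} gives $\dim X(x')\le1$. If $X(x')\ne0$ then clearly $x'\in Z$. Conversely, let $x'\in Z$. There are nonzero vectors $(j,t)$ with $t_e=0$ and $(j',t')$ with $j'_e=0$ which satisfy the conditions on all other edges. Only $e$ contributes to \eqref{reciprocity}, so $j_et'_e=0$, and one of the two vectors lies in $X(x')$.

It follows that the incidence variety
\[
\{(x',[v])\in(\CC^*)^{S'}\times\PP(X):v\in X(x')\}
\]
projects bijectively onto $Z$. Now project it to $\PP(X)$ instead. The fibre over $[v]$ is a product over $f\in S'$. The factor for $f$ is a point if $j_f$ and $t_f$ are both nonzero on $v$, is $\CC^*$ if both vanish, and is empty otherwise. So $\chi(Z)$ is the Euler characteristic of the complement in $\PP(X)$ of the zero sets of all these forms. By inclusion--exclusion,
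\[
\chi(Z)=\sum_{Y\subseteq\{j_f,t_f\,:\,f\in S'\}}(-1)^{|Y|}\dim(X\cap\ker Y),
\]
and each dimension is given by the rank function of $\mathcal N_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The statement about denominators is Proposition \ref{denominators}. Consider the dense open subset of $\TT$ on which none of the nonzero Dodgson polynomials with $I\cup J\cup K=S$ vanishes. There $\mathcal N_y$ is defined and constant, so $\chi(U_y)$ is generic by Proposition \ref{euler}. By Proposition \ref{landau} this set avoids $L_S(G)$.
\end{proof}

\section{Small separations}\label{sec sums}

If a 2-connected graph $G$ with at least four edges is not simple and 3-connected, then it has a separation $(E_1,E_2)$ of order 2 with $|E_1|,|E_2|\ge2$. Adding to each side a new edge $p$ between the two shared vertices gives smaller 2-connected graphs $G_1,G_2$, both isomorphic to minors of $G$. We call $G$ their \emph{2-sum}; see \cite[Chapters 7 and 8]{Ox}.

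Write $\Psi_{G_i}=A_ix_p+B_i$ and $r_i=B_i/A_i$. Then $\Psi_G=A_1B_2+A_2B_1$, and more generally
\begin{equation}\label{substitute}
\Psi_G^{I,J}=\pm A_2\,\Psi_{G_1}^{I,J}\big|_{x_p=r_2}\qquad(I,J\subseteq E_1).
\end{equation}
To see this, omit the column of one end of $p$, and let $v$ be the other end. The rows and columns of $M_G$ indexed by $E_2$ and by the unshared vertices of $G_2$ form $M_{G_2/p}$, of determinant $\pm B_2$. Eliminating them changes only the $(v,v)$ entry. The same elimination for $G_2\setminus p$ shows that the change is $-1/r_2$. Eliminating the row and column $p$ of $M_{G_1}$ changes that entry by $-1/x_p$, and \eqref{substitute} follows.

\subsection{Denominators}

The vanishing of denominators in the next proof is the weight drop phenomenon of \cite{BY}.

\begin{lemma}\label{sumden}
Let $G$ be the 2-sum of $G_1$ and $G_2$, or their union along one vertex. If $G_1$ and $G_2$ are denominator reducible for every ordering, then so is $G$.
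\end{lemma}

\begin{proof}
Fix an ordering of $G$. If each side contains at least two of the first five edges, then $D_5=0$ by Lemma \ref{vanish}. So assume that at least four of them lie on the side of $G_1$, and let $s$ be the first edge on the other side.

For a union along a vertex we have $\Psi_G^{I,J}=\pm\Psi_{G_2}\Psi_{G_1}^{I,J}$ when $I,J\subseteq E(G_1)$. The denominators are therefore $\pm\Psi_{G_2}^2$ times those of $G_1$ until $s$ is integrated, and are zero from then on.

For a 2-sum, order $G_1$ by replacing $s$ with $p$ and dropping the other edges of $E_2$. Let $D'_n$ be its denominators. Before $s$ is integrated, \eqref{substitute} and the description by discriminants give $D_n=\pm A_2^2D'_n|_{x_p=r_2}$. For polynomials $P,Q$ in the variables of $G_1$ which have degree at most one in $x_p$, multiplicativity of determinants and the Dodgson identity give
\[
\big[A_2P|_{x_p=r_2},\,A_2Q|_{x_p=r_2}\big]_s=[P,Q]_p\,[B_2,A_2]_s=\pm[P,Q]_p\,(\Psi_{G_2}^{s,p})^2 .
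\]
Hence $D_n=\pm(\Psi^{s,p}_{G_2})^2D'_n$ once $s$ has been integrated. This also holds when $s$ is among the first five edges, since we may then list it fifth. The formula persists until the next edge of $E_2$ is reached. As $D'_n$ does not involve that edge, the discriminant is then zero, and so are all remaining denominators.
\end{proof}

\subsection{Landau varieties}

Call a 2-connected graph \emph{good} if, for every proper subset $S$ of its edges, each component of its Landau variety is defined by a multilinear polynomial with rational coefficients. The irreducible complex factors of a nonzero multilinear rational polynomial are multilinear and involve disjoint sets of variables, so they are rational up to scalars. It is therefore enough to show that each Landau variety lies in the zero set of a product of such polynomials.

\begin{lemma}\label{sumlandau}
A 2-sum of good graphs is good.
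\end{lemma}

\begin{proof}
Let $S\subsetneq E$, put $S_i=S\cap E_i$, and write $y=(y_1,y_2)$ accordingly. The variety $L_{S_i}(G_i)$ lies in the torus with coordinates $(y_i,x_p)$. Write the equations of its components as $\alpha_ix_p+\beta_i$. Let $\mathcal P$ consist of the following polynomials:
\begin{itemize}
\item the equations of the components of $L_{S_i\cup\{p\}}(G_i)$, for those $i$ with $S_i\ne E_i$;
\item all the coefficients $\alpha_i,\beta_i$ which are not identically zero;
\item $\alpha_1\beta_2+\alpha_2\beta_1$, for each pair of components with $\alpha_1,\alpha_2$ not identically zero.
\end{itemize}
No $\beta_i$ is identically zero, since the components meet the torus. A polynomial of the third kind is multilinear because $y_1$ and $y_2$ are disjoint sets of variables. It is nonzero because $\beta_1/\alpha_1$ is homogeneous of degree one in $y_1$, whereas $\beta_2/\alpha_2$ does not involve $y_1$. It thus suffices to show that a point $y^0=(y_1^0,y_2^0)\in\TT$ at which no member of $\mathcal P$ vanishes is tame.

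Suppose not. Then there are an edge $f\notin S$, say $f\in E_1$, and a sequence of points $(x,y)$ with $x\in U_y$ along which $y\to y^0$ and $|u_f|/\|u\|_S\to\infty$. After a small perturbation we may assume $A_1B_1A_2B_2\ne0$ along the sequence. Evaluate $G_1$ with $x_p=r_2$ and $G_2$ with $x_p=r_1$. By \eqref{substitute}, each $u_e$ with $e\in E_i$ has the same value in $G_i$ as in $G$. The value of $u_p$ is
\[
\theta=\frac{r_2}{r_1+r_2}\ \text{ in }G_1,\qquad 1-\theta\ \text{ in }G_2 .
\]
Since $y_1^0$ is tame for $(G_1,S_1\cup\{p\})$, we have $u_f=O(\|u\|_S+|\theta|)$. Hence $|\theta|/\|u\|_S\to\infty$, and in particular $r_1/r_2\to-1$. Pass to a subsequence on which $r_2\to\rho\in\PP^1$, so that $r_1\to-\rho$.

The growth of $\theta$ shows that $(y_1^0,\rho)$ is not tame for $(G_1,S_1)$. By the last statement of Proposition \ref{landau}, it lies in the closure of a component $\alpha_1x_p+\beta_1=0$. Our choice of $y^0$ forces $\alpha_1(y_1^0)\ne0$ and $\rho=-(\beta_1/\alpha_1)(y_1^0)$. Likewise $(y_2^0,-\rho)$ is not tame for $(G_2,S_2)$, and $-\rho=-(\beta_2/\alpha_2)(y_2^0)$ for some component. But then $\alpha_1\beta_2+\alpha_2\beta_1$ vanishes at $y^0$, a contradiction.
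\end{proof}

\section{Excluded minors}\label{sec excluded}

\subsection{Five-invariants which do not factor}

\begin{lemma}\label{bad}
If $G$ has a minor in $\FF$, then some five-invariant of $G$ is not a product of multilinear polynomials, even over $\CC$.
\end{lemma}

\begin{proof}
One five-invariant of each graph in $\FF$ is computed in \cite[Section 3]{BCDY}. With the edge labels used there, and after regrouping terms, each is a monomial times the corresponding polynomial below.
\begin{align*}
K_5:\quad& x_3\big(x_5x_7+x_9(x_4+x_5+x_7)\big)+x_4x_9^2\\[2pt]
K_{3,3}:\quad& x_2(x_4+x_7)(x_6+x_7)-x_4x_6x_7\\[2pt]
O:\quad& x_8x_{10}^2(x_4+x_7)+(x_4x_{10}-x_6x_7)(x_7x_9+x_7x_{10}+x_9x_{10})\\
&\quad-x_7^2x_{11}(x_6+x_{10})\\[2pt]
H:\quad& x_2\big((x_6x_{10}+x_7x_{10}-x_9x_{11})(x_5x_9+x_5x_{10}+x_9x_{10}+x_9x_{11})\\
&\quad-x_7x_9x_{11}(x_9+x_{10})\big)-x_7x_9^2x_{11}(x_{10}+x_{11})\\[2pt]
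C:\quad& x_2\big(x_4(x_8+x_9+x_{11})(x_{10}x_{11}-x_6x_9)+x_8x_{10}x_{11}(x_6+x_9+x_{10}+x_{11})\big)\\
&\quad+x_6x_8(x_9+x_{10})(x_{10}x_{11}-x_4x_9)
\end{align*}
Each has degree one in the first variable displayed. One of its two coefficients is shown as a product of irreducible polynomials, and none of these divides the other coefficient. So all five polynomials are irreducible over $\CC$. Each has degree two in $x_7$ or in $x_9$.

A connected minor of $G$ is reached by deleting edges which are not bridges and contracting edges which are not loops. For an edge $f$ outside the five, these operations replace the five-invariant, up to sign, by its coefficient of $x_f^2$ and by its constant term in $x_f$, respectively. Its degree in $x_f$ is at most two, so both operations preserve products of multilinear polynomials. The lemma follows.
\end{proof}

\subsection{Nonlinear factors are singularities}

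We must still show that a nonlinear factor really belongs to the Landau variety. It does so because it marks a point where $M_G$ has corank three. The relation between corank and the singularities of $\Psi$ is studied in \cite{Pat}.

\begin{prop}\label{genuine}
Let $G$ be 2-connected and let $S$ be a set of five edges with five-invariant $F\ne0$. If $P$ is an irreducible complex factor of $F$ of degree two in $x_f$, then $L_S(G)$ contains the hypersurface $P=0$ of $\TT$.
\end{prop}

\begin{proof}
As $F$ is not a product of multilinear polynomials, $S$ does not split. So its thirty Dodgson polynomials are nonzero, and $P$ divides none of them. Also $F/P$ does not involve $x_f$. Hence at a general point $y_0\in\TT$ of $P=0$, neither these thirty polynomials nor $\partial F/\partial x_f$ vanish. By Proposition \ref{landau} it suffices to show that $y_0$ is not tame. Label $S=\{1,\dots,5\}$ and define $\Lambda_{y_0}$ as in Section \ref{sec three}. By \eqref{dictionary}, the nonvanishing of the thirty polynomials says the following.
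\begin{itemize}
\item[$(*)$] If a nonzero element of $\Lambda_{y_0}$ has $j=t=0$ on two edges of $S$, then $j$ and $t$ are both nonzero on each of the other three.
\end{itemize}

Since $F(y_0)=0$, the polynomials $\Psi^{12,34}$ and $\Psi^{13,24}$ have a common root $x_5=z_5\in\CC^*$. These polynomials and their transposes give nonzero vectors $v_{12},v_{34},v_{13},v_{24}\in\Lambda_{y_0}$, where $v_{ab}$ has $t_5=z_5j_5$ and vanishes on $\{1,2,3,4\}\setminus\{a,b\}$. Each $i\le4$ is a subscript of exactly two of these vectors, and for those two only the edge $i$ contributes to \eqref{reciprocity}. By $(*)$ they therefore have the same ratio $z_i=t_i/j_i\in\CC^*$. So all four vectors lie in the kernel $\KK$ of $M_G$ at the point $(z,y_0)$. Their supports show that $v_{12},v_{13},v_{34}$ are independent. By $(*)$, no three of the forms $j_1,\dots,j_5$ have a common nonzero null vector in $\KK$. Thus $\dim\KK=3$, and $j_1,\dots,j_5$ are five points of the plane $\PP(\KK^*)$ with no three collinear.

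Now add $\delta_e$ to the variable of each $e\in S\cup\{f\}$. As a quadratic form, $M_G$ changes by $\sum\delta_ej_e^2$. The unperturbed form is nondegenerate on a complement of $\KK$. Taking the Schur complement gives a quadratic form on $\KK$,
\[
Z(\delta)=Z_1(\delta)+O(|\delta|^2),\qquad Z_1(\delta)=\sum_{e\in S\cup\{f\}}\delta_e\,j_e^2|_{\KK},
\]
and near $\delta=0$ the matrix $M_G$ is holomorphically equivalent to the direct sum of $Z$ and an invertible matrix. So $\Psi$ is a unit times $\det Z$. Moreover every minor of $M_G$ with two rows and two columns deleted lies in the ideal generated by the entries of $Z$. Hence so does
\[
F=\pm\Big(\Psi^{13,24}\,\frac{\partial\Psi^{12,34}}{\partial x_5}-\Psi^{12,34}\,\frac{\partial\Psi^{13,24}}{\partial x_5}\Big).
\]
The linear part of $F$ is a nonzero multiple of $\delta_f$, so $Z_1(\delta)=0$ implies $\delta_f=0$. Five points with no three collinear impose independent conditions on conics, so $j_1^2,\dots,j_5^2$ are independent. Therefore the six squares form a basis of the quadratic forms on $\KK$.

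Let $Q$ be the quadratic form on $\KK^*$ with $Q(j_1)=\dots=Q(j_5)=0$ and $Q(j_f)=1$. It is nondegenerate, since two lines cannot cover the five points. Choose $\delta$ with $Z_1(\delta)=Q^{-1}$. At the point $\varepsilon\delta$ we have $Z^{-1}=Q/\varepsilon+O(1)$, and so
\[
\frac{\partial\log\Psi}{\partial x_e}=\operatorname{tr}\Big(Z^{-1}\frac{\partial Z}{\partial\delta_e}\Big)+O(1)=\frac{Q(j_e)}{\varepsilon}+O(1)\qquad(e\in S\cup\{f\}).
\]
As $\varepsilon\to0$, the quantity $\|u\|_S$ stays bounded while $u_f\to\infty$. Thus $y_0$ is not tame.
\end{proof}

\section{The full characterization}\label{sec full}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(3)$. We use induction on the number of edges. There is nothing to prove for graphs with at most five edges. Any other graph is simple and 3-connected, or is a 2-sum or a union along a vertex of two smaller minors. Apply Proposition \ref{denominators} in the first case and Lemma \ref{sumden} in the others.

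\smallskip
$(1)\Rightarrow(4)$. We first show that every 2-connected graph with no minor in $\FF$ is good. By Theorem \ref{main3} and Lemma \ref{sumlandau}, only graphs with at most three edges remain. If $S=\emptyset$, the Landau variety is $\Psi=0$. If $S=\{e\}$, then $\chi(U_y)$ is generic wherever both coefficients of $\Psi$ in $x_e$ are nonzero. If $|S|=2$, then $\TT$ has dimension one and the Landau variety is empty by homogeneity. So these graphs are good.

For a general graph, $\Psi$ is the product of the Kirchhoff polynomials of the blocks, and each $u_e$ depends only on the block of $e$. A point is therefore tame for $G$ if it is tame for every block. Blocks contained in $S$ and blocks with one edge impose no condition, and the others are good. So for every $S$, all points outside finitely many rational multilinear hypersurfaces are tame. Lemma \ref{flow} now gives (4), and also shows that the partial integrals continue analytically off these hypersurfaces.

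\smallskip
$(3)\Rightarrow(2)$. Given five edges and a sixth edge $f$, begin an ordering with them. The five-invariant is then a product of two polynomials of degree at most one in $x_f$. As $f$ is arbitrary, either it is zero or all its irreducible factors are multilinear.

\smallskip
$(4)\Rightarrow(2)$. Suppose that the five-invariant of $S$ is nonzero and has an irreducible factor $P$ of degree two in $x_f$. The first part of the proof of Lemma \ref{sumden} shows that $S$ lies in a single block $G_1$, and that $P$ divides the five-invariant of $S$ in $G_1$. Where the Kirchhoff polynomials of the other blocks are nonzero, the spaces $U_y$ for $G$ and for $G_1$ coincide. By Propositions \ref{genuine} and \ref{landau}, $\chi(U_y)$ is not generic at a general point of $P=0$, so such points lie in $L_S(G)$. Any polynomial vanishing on $L_S(G)$ is then divisible by $P$. Hence $G$ is not linearly reducible for an ordering which begins with $S$ followed by $f$.

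\smallskip
$(2)\Rightarrow(1)$. This is Lemma \ref{bad}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDY} S.~Black, I.~Crump, M.~DeVos and K.~Yeats. Forbidden minors for graphs with no first obstruction to parametric Feynman integration. arXiv:1310.5788.

\bibitem{Br} F.~Brown. On the periods of some Feynman integrals. arXiv:0910.0114.

\bibitem{BS} F.~Brown and O.~Schnetz. A K3 in $\phi^4$. \emph{Duke Math. J.}, 161:1817--1862, 2012.

\bibitem{BY} F.~Brown and K.~Yeats. Spanning forest polynomials and the transcendental weight of Feynman graphs. \emph{Commun. Math. Phys.}, 301:357--382, 2011.

\bibitem{Cr} I.~Crump. \emph{Forbidden minors for 3-connected graphs with no non-splitting 5-configurations}. Thesis, Simon Fraser University, 2012. arXiv:1312.1951.

\bibitem{Es} A.~Esterov. The discriminant of a system of equations. \emph{Adv. Math.}, 245, 2013.

\bibitem{FMT} C.~Fevola, S.~Mizera and S.~Telen. Principal Landau determinants. arXiv:2311.16219.

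\bibitem{vdH} H.~van der Holst. Three-connected graphs whose maximum nullity is at most three. \emph{Linear Algebra Appl.}, 429:625--632, 2008.

\bibitem{Huh} J.~Huh. The maximum likelihood degree of a very affine variety. \emph{Compos. Math.}, 149, 2013. arXiv:1207.0553.

\bibitem{MH} S.-J.~Matsubara-Heo. Hypergeometric discriminants. arXiv:2505.13163.

\bibitem{MY} B.~Moore and K.~Yeats. Graph minors and the linear reducibility of Feynman diagrams. arXiv:1708.01691.

\bibitem{Ox} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.

\bibitem{Pa} E.~Panzer. \emph{Feynman integrals and hyperlogarithms}. PhD thesis. arXiv:1506.07243.

\bibitem{Par} A.~Parusi\'nski. On the bifurcation set of complex polynomial with isolated singularities at infinity. \emph{Compos. Math.}, 97, 1995.

\bibitem{Pat} E.~Patterson. On the singular structure of graph hypersurfaces. \emph{Commun. Number Theory Phys.}, 4, 2010.

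\bibitem{St} J.~Stembridge. Counting points on varieties over finite fields related to a conjecture of Kontsevich. \emph{Ann. Comb.}, 2, 1998.

\end{thebibliography}

\end{document}
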